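\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.5cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\q}{{\mathfrak q}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\Wbar}{\overline{W}}
\newcommand{\set}[1]{\left\lbrace#1\right\rbrace}

\title[Local isomorphism classes: a short proof]{A short proof of the
classification of local isomorphism classes of fractional ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

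\begin{document}

\begin{abstract}
Marseglia described the local isomorphism classes of fractional ideals with a
given multiplicator ring as free orbits of subspaces over a residue field.
We give a short direct proof, valid for every order in an \'etale algebra and
every maximal ideal.
It uses only basic properties of completion, and needs neither trace duality nor
invertible ideals.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
Fix an order~$R$ in an \'etale algebra~$K$, for instance in a number field.
Fractional $R$-ideals that become isomorphic after completion at each maximal
ideal of~$R$ are called \emph{locally isomorphic}, or \emph{weakly equivalent}.
The multiplicator ring~$(I:I)$ of a fractional ideal~$I$ depends only on its weak
equivalence class.
The classification problem therefore comes down to describing, for each
order~$R$, the set~$\Wbar(R)$ of classes whose multiplicator ring is exactly~$R$.

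Weak equivalence goes back to Dade, Taussky and Zassenhaus~\cite{DTZ}, who found
a representative of each class between the conductor and the maximal order.
Marseglia narrowed this search in~\cite{MarICM}, and determined~$\Wbar(R)$ for
orders of Cohen--Macaulay type two in~\cite{MarType}.
In~\cite{Mar} he obtained a recursive description of~$\Wbar(R)$ for all orders,
and applied it to compute ideal classes and abelian varieties over finite fields.

The purpose of this paper is to give a simpler proof of that description.
To state it, let~$\p$ be a maximal ideal of~$R$, let~$R_\p$ be the completion
at~$\p$, and put
\[ k=R/\p,\qquad T=(\p:\p),\qquad A=T/\p,\qquad T_\p=T\otimes_R R_\p. \]

\begin{mainthm}[Marseglia]
Let~$(J_i)_i$ be a system of representatives of~$\Wbar(T)$.
Write~$\cV_i$ for the set of $k$-subspaces~$V$ of the
$A$-module~$\cJ_i=J_i/\p J_i$ such that
\[ \set{a\in A : aV\subseteq V}=k \qquad\text{and}\qquad VA=\cJ_i. \]
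Multiplication defines a free action of~$U=T_\p^\times/R_\p^\times$ on
every~$\cV_i$, and sending $V\in\cV_i$ to its preimage in~$J_i$ induces a
bijection
\[ \bigsqcup_i \cV_i/U \longrightarrow \Wbar(R). \]
\end{mainthm}

The Main Theorem of~\cite{Mar} is the case in which~$\p$ is the only
non-invertible maximal ideal of~$R$.
Our argument has no use for this hypothesis, so it also proves the more general
\cite[Thm.~7.2]{Mar}.
Neither~$k$ nor~$\Wbar(T)$ is assumed to be finite.

The simplification comes from two observations.
First, if~$I$ has multiplicator ring~$R$, then the equality~$\p T=\p$ and the
maximality of~$\p$ already force~$IT$ to have multiplicator ring~$T$.
This replaces the trace duality used in~\cite{Mar}.
Second, it is enough to rescale an ideal at the single place~$\p$.
The rescaled completion determines a subspace of some~$\cJ_i$, and the preimage
of this subspace in~$J_i$ is a global ideal with the correct isomorphism type
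everywhere.
This replaces the approximation, the gluing and all the arguments with invertible
ideals.

Passing from ideals to generating subspaces is a classical device.
For local rings of curve singularities it is the \emph{sandwich procedure}; see
Drozd and Skuratovskii~\cite{DS} and the references given there.
In that procedure, the ideals with a fixed extension to the endomorphism ring of
the maximal ideal correspond to generating subspaces, and isomorphisms between
them come from automorphisms of the extension.
Our computations at~$\p$ in Steps~3 and~4 of Section~\ref{sec:orbits} follow this
pattern, which also underlies the use of conductor squares and Artinian pairs in
\cite{Wiegand} and \cite[Ch.~3--4]{LW}.
We do not assume any result from these works or from~\cite{Mar}.

Section~\ref{sec:prelim} fixes the notation and lists the textbook facts about
completion that we need.
Section~\ref{sec:mult} proves the first observation, and
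Section~\ref{sec:orbits} proves the Main Theorem.
The remaining two sections are not part of the proof: Section~\ref{sec:compare}
compares it with the original one, and Section~\ref{sec:example} gives an example.

\section{Preliminaries}
\label{sec:prelim}
Throughout, $Z$ is a Dedekind domain that is not a field, $Q$ is its field of
fractions, and~$K$ is a finite product of finite separable extensions of~$Q$.
By a \emph{lattice} we mean a finitely generated $Z$-submodule of~$K$ that
spans~$K$ over~$Q$.
An \emph{order} is a lattice that is a subring.
For an order~$R$, a \emph{fractional $R$-ideal} is a lattice stable under~$R$;
the maximal ideals of~$R$ are examples.
We write $(I:I')=\set{x\in K: xI'\subseteq I}$.
The order~$(I:I)$ is the \emph{multiplicator ring} of~$I$.

For a maximal ideal~$\q$ of~$R$ and an $R$-module~$M$, we write~$R_\q$ for the
completion of~$R$ at~$\q$ and~$M_\q$ for~$M\otimes_R R_\q$.
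We use the following standard facts; see \cite[\S\S7--8]{Matsumura}.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C:flat}
The functor~$M\mapsto M_\q$ is exact.
In particular, fractional ideals satisfy $I_\q\subseteq K_\q$,
$(II')_\q=I_\q I'_\q$ and $(I:I')_\q=(I_\q:I'_\q)$, the last colon being taken
in~$K_\q$.
If~$I_\q=I'_\q$ for all~$\q$, then~$I=I'$.
\item\label{C:torsion}
If~$M$ is killed by a maximal ideal~$\p$, then the natural map~$M\to M_\p$ is an
isomorphism, and~$M_\q=0$ for~$\q\neq\p$.
\item\label{C:product}
If~$T\supseteq R$ is an order, then~$T_\q$ is the product of the completions
of~$T$ at its maximal ideals above~$\q$.
\end{enumerate}

\begin{df}
Fractional $R$-ideals~$I$ and~$I'$ are \emph{weakly equivalent}, written
$I\sim I'$, if $I_\q\simeq I'_\q$ as $R_\q$-modules for all maximal ideals~$\q$
of~$R$.
The class of~$I$ is denoted by~$[I]$, and $\Wbar(R)=\set{[I] : (I:I)=R}$.
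\end{df}

Tensoring an isomorphism~$I_\q\to I'_\q$ with~$Q$ over~$Z$ gives a $K_\q$-linear
automorphism of~$K_\q$, which is multiplication by a unit.
Thus
\begin{equation}\label{eq:scale}
I_\q\simeq I'_\q \quad\Longleftrightarrow\quad
xI_\q=I'_\q \ \text{ for some } x\in K_\q^\times.
\end{equation}
By~\ref{C:flat}, it follows that~$I\sim I'$ implies~$(I:I)=(I':I')$, and
also~$IT\sim I'T$ for any order~$T\supseteq R$.
If~$I$ and~$I'$ are fractional $T$-ideals, multiplication by~$x$ is
$T_\q$-linear.
So, by~\ref{C:product}, they are weakly equivalent over~$R$ if and only if they
are weakly equivalent over~$T$.

\section{The multiplicator ring of an extension}
\label{sec:mult}
From now on, $\p$ is a maximal ideal of~$R$ and~$T=(\p:\p)$, so that~$\p T=\p$.
The following lemma shows that extension of ideals carries~$\Wbar(R)$
into~$\Wbar(T)$.

\begin{lemma}\label{lem:key}
If~$I$ is a fractional $R$-ideal with~$(I:I)=R$, then $(IT:IT)=T$.
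\end{lemma}
\begin{proof}
The ring~$S=(IT:IT)$ contains~$T$.
From $\p SI\subseteq \p IT=\p I\subseteq I$ we get $\p\subseteq\p S\subseteq R$.
If~$\p S=R$, then multiplying by~$S$ gives~$\p S=S$, so~$S=R$ and~$\p=R$, which
is absurd.
As~$\p$ is maximal, we conclude that~$\p S=\p$, that is,~$S\subseteq T$.
\end{proof}

\section{Weak equivalence classes as orbits of subspaces}
\label{sec:orbits}
In this section we prove the Main Theorem, whose notation we keep.
By~\ref{C:flat} and~\ref{C:torsion} we may identify
\[ k=R_\p/\p R_\p,\qquad A=T_\p/\p R_\p,\qquad \cJ_i=(J_i)_\p/\p (J_i)_\p. \]
For a $k$-subspace~$V$ of~$\cJ_i$, let~$I_V$ be its preimage in~$J_i$.
This is an $R$-module between~$\p J_i$ and~$J_i$, hence a fractional $R$-ideal.
Completing the exact sequence $0\to I_V\to J_i\to\cJ_i/V\to 0$, whose last term
is killed by~$\p$, we find that
\begin{equation}\label{eq:local}
\begin{aligned}
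&(I_V)_\p \text{ is the preimage of } V \text{ in } (J_i)_\p,\\
&(I_V)_\q=(J_i)_\q \text{ for every } \q\neq\p.
\end{aligned}
\end{equation}

\begin{proof}[Proof of the Main Theorem]
\emph{Step 1: the map.}
Let~$V$ be a subspace of~$\cJ_i$ with $VA=\cJ_i$.
Then~$I_VT$ contains~$\p J_i$ and maps onto~$\cJ_i$, so~$I_VT=J_i$.
Hence $(I_V:I_V)\subseteq(J_i:J_i)=T$, and so~$(I_V:I_V)$ is the preimage in~$T$
of $\set{a\in A: aV\subseteq V}$.
Since~$R$ is the preimage of~$k$, such a subspace~$V$ belongs to~$\cV_i$ if and
only if~$(I_V:I_V)=R$.
In particular, we have a map
\[ \Theta:\bigsqcup_i\cV_i\longrightarrow\Wbar(R),\qquad V\longmapsto[I_V]. \]

\emph{Step 2: the action is free.}
The group~$T_\p^\times$ acts on~$\cJ_i$ through~$A^\times$ by $A$-linear
automorphisms, so it permutes~$\cV_i$.
The subgroup~$R_\p^\times$ acts by non-zero scalars and fixes every subspace.
Conversely, if~$u\in T_\p^\times$ fixes some~$V\in\cV_i$, then so does~$u^{-1}$.
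By the definition of~$\cV_i$, both have image in~$k$, so both lie in~$R_\p$.
Therefore~$U$ acts freely on~$\cV_i$.

\smallskip
\emph{Step 3: the fibres of~$\Theta$ are the orbits.}
Let~$V\in\cV_i$ and~$u\in T_\p^\times$.
By~\eqref{eq:local} we have $(I_{uV})_\p=u(I_V)_\p$, and $(I_{uV})_\q=(I_V)_\q$
for~$\q\neq\p$.
Hence~$I_{uV}\sim I_V$.

Conversely, suppose that~$I_V\sim I_{V'}$ with~$V'\in\cV_j$.
Then $J_i=I_VT\sim I_{V'}T=J_j$, so~$i=j$.
By~\eqref{eq:scale} there is~$x\in K_\p^\times$ with~$x(I_V)_\p=(I_{V'})_\p$.
Multiplying by~$T_\p$ gives~$x(J_i)_\p=(J_i)_\p$, so~$x$ and~$x^{-1}$ belong to
$(J_i:J_i)_\p=T_\p$.
Thus~$x\in T_\p^\times$, and reducing modulo~$\p(J_i)_\p$ gives~$xV=V'$.

\smallskip
\emph{Step 4: $\Theta$ is surjective.}
Let~$I$ be a fractional ideal with~$(I:I)=R$.
By Lemma~\ref{lem:key}, we have~$IT\sim J_i$ for some~$i$.
Choose~$x\in K_\p^\times$ with~$xI_\p T_\p=(J_i)_\p$.
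Since~$\p T=\p$, we have
\[ \p(J_i)_\p=x\p I_\p\subseteq xI_\p\subseteq (J_i)_\p. \]
So~$V=xI_\p/\p(J_i)_\p$ is a subspace of~$\cJ_i$, and~$VA=\cJ_i$ by the choice
of~$x$.
By~\eqref{eq:local},
\[ (I_V)_\p=xI_\p \qquad\text{and}\qquad
   (I_V)_\q=(J_i)_\q\simeq(IT)_\q=I_\q \quad\text{for } \q\neq\p, \]
where the last equality holds because~$\p$ kills~$IT/I$.
Hence~$I_V\sim I$.
In particular $(I_V:I_V)=R$, so~$V\in\cV_i$ by Step~1, and~$\Theta(V)=[I]$.

By Steps~3 and~4, the map~$\Theta$ induces the asserted bijection.
\end{proof}

\section{Comparison with the previous proof}
\label{sec:compare}
The only earlier proof of the Main Theorem that we know is the one
in~\cite{Mar}, whose numbering we quote from the arXiv version.
Our Step~1 is essentially its Lemma~7.1, and the inclusions in Step~4 are a local
form of those in its Theorem~6.3.
The two proofs differ at the three places where the work is done.

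\begin{enumerate}[(i)]
\item \emph{The multiplicator ring of~$IT$.}
In~\cite{Mar}, trace duality is used to reduce the question to the equality
$(R:(R:T))=T$ (Proposition~5.1).
This is then deduced from the reflexivity of~$\p$ and the equality~$(R:\p)=T$ for
non-invertible~$\p$ (Proposition~5.2).
Lemma~\ref{lem:key} uses only the definitions.

\item \emph{Existence of representatives.}
In~\cite{Mar}, an ideal is moved inside~$J_i$ by multiplying it by an invertible
ideal.
That ideal is built by choosing local multipliers, approximating them
simultaneously and applying the gluing formula from the proof of Theorem~4.4
(Lemma~6.1).
Step~4 chooses one local multiplier and takes a preimage.

\item \emph{The action and its orbits.}
In~\cite{Mar}, the group is first identified, by a second gluing argument, with
the group of invertible $R$-ideals~$L$ such that~$LT=T$ (Lemma~6.6 and
Proposition~7.3).
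Freeness and the description of the orbits then rest on the theorem that weakly
equivalent ideals differ by a unique invertible ideal of their multiplicator ring
(Proposition~3.8 and Lemma~6.5).
In Steps~2 and~3 the group acts directly on~$\cJ_i$, and freeness is read off
from the definition of~$\cV_i$.
\end{enumerate}

\begin{remark}
Both proofs produce the same action and the same correspondence.
Since~$\p$ kills~$T/R$, we have~$T_\q=R_\q$ for~$\q\neq\p$, so the group
$\prod_\q T_\q^\times/R_\q^\times$ of \cite[Thm.~7.2]{Mar} is~$U$.
There, the class of~$u\in T_\p^\times$ acts through the ideal~$L$ with
$L_\p=uR_\p$ and~$L_\q=R_\q$ for~$\q\neq\p$.
Comparing completions by means of~\eqref{eq:local} gives~$LI_V=I_{uV}$.
\end{remark}

\section{An example}
\label{sec:example}
For computations it is convenient to write~$U\simeq A^\times/k^\times$, as in
\cite[Rmk.~7.4]{Mar}.
Indeed, $T_\p$ is finite over the local ring~$R_\p$, so the kernel
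of~$T_\p\to A$ lies in its Jacobson radical.
Hence~$T_\p^\times\to A^\times$ is surjective, and the preimage of~$k^\times$
is~$R_\p^\times$.

\begin{example}
Let~$K$ be a number field of prime degree~$\ell$ with ring of integers~$\cO$,
and let~$p$ be a prime that is inert in~$K$.
Take~$R=\Z+p\cO$ and~$\p=p\cO$.
Then $T=\cO$, $k=\F_p$ and~$A=\F_{p^\ell}$, and~$\Wbar(T)$ has the single
representative~$J_1=\cO$.
As there is no ring strictly between~$k$ and~$A$, the set~$\cV_1$ consists of all
subspaces of~$A$ other than~$0$ and~$A$.
In terms of Gaussian binomial coefficients, the Main Theorem gives
\[ \#\Wbar(R)=\frac{p-1}{p^\ell-1}\sum_{d=1}^{\ell-1}\binom{\ell}{d}_{\!p}. \]
For~$\ell=2$, $3$ and~$5$ this equals~$1$, $2$ and~$2p^2+4$, respectively.
\end{example}

\begin{thebibliography}{DTZ62}

\bibitem[DTZ62]{DTZ}
E.~C. Dade, O.~Taussky and H.~Zassenhaus,
\emph{On the theory of orders, in particular on the semigroup of ideal classes
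and genera of an order in an algebraic number field},
Math. Ann. \textbf{148} (1962), 31--64.

\bibitem[DS12]{DS}
Yu.~A. Drozd and R.~V. Skuratovskii,
\emph{One branch curve singularities with at most 2-parameter families of
ideals}, arXiv:1201.6579 (2012).

\bibitem[LW12]{LW}
G.~J. Leuschke and R.~Wiegand,
\emph{Cohen--Macaulay representations},
Mathematical Surveys and Monographs, vol.~181, American Mathematical Society, 2012.

\bibitem[Mar20]{MarICM}
S.~Marseglia,
\emph{Computing the ideal class monoid of an order},
J. Lond. Math. Soc. (2) \textbf{101} (2020), 984--1007.

\bibitem[Mar22]{MarType}
S.~Marseglia,
\emph{Cohen--Macaulay type of orders, generators and ideal classes},
arXiv:2206.03758 (2022).

\bibitem[Mar23]{Mar}
S.~Marseglia,
\emph{Local isomorphism classes of fractional ideals of orders in \'etale
algebras}, arXiv:2311.18571 (2023).

\bibitem[Mat86]{Matsumura}
H.~Matsumura,
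\emph{Commutative ring theory},
Cambridge Studies in Advanced Mathematics, vol.~8, Cambridge University Press, 1986.

\bibitem[Wie84]{Wiegand}
R.~Wiegand,
\emph{Cancellation over commutative rings of dimension one and two},
J. Algebra \textbf{88} (1984), 438--459.

\end{thebibliography}

\end{document}
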